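\documentclass{amsart}
\usepackage{amssymb,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\vds}{\breve p}
\newcommand{\hK}{\widehat K}
\newcommand{\hT}{\widehat T}
\newcommand{\CCS}{\widehat{CCS}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
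\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Cheeger-Chern-Simons theory for arbitrary Lie groups]{Cheeger-Chern-Simons theory for arbitrary Lie groups and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C08, Secondary 22E65, 57R20}
\keywords{Differential character, Chern-Simons form, infinite dimensional Lie group, natural operation, transgression, caloron correspondence}

\begin{abstract}
We construct Cheeger-Chern-Simons characters for every Lie group $G$ modelled on a complete locally convex space, with no condition on dimension, components or regularity. We classify all natural absolute and relative differential characters of principal $G$-bundles with connection. Curvature, covariant derivative and characteristic class determine the character of degree $2k$ if and only if $H^{2k-1}(BG;\R)=0$.

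We then prove that the construction is rigid. It is the only way to choose sections of Cheeger-Simons characters that commutes with homomorphisms of structure groups, so the Chern-Simons form need not be prescribed. This holds among all Lie groups, and also among compact Lie groups alone.

Finally, we show that Becker's two lifts of the universal transgression to differential cohomology always coincide, and that they map products to explicit flat characters of order at most two.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper belongs to the study of \emph{secondary invariants} of principal bundles with connection. We ask for which structure groups these invariants exist, and how little is needed to single them out.

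Consider a principal $G$-bundle with connection $\pi:(P,\theta)\to X$, an invariant polynomial $\lambda$ of degree $k$, and a class $u\in H^{2k}(BG;\Z)$ that matches $\lambda$ in real cohomology. Chern and Simons \cite{CS74} found a primitive $CS_\theta(\lambda)$ on $P$ of the Chern-Weil form. Cheeger and Simons \cite{CS83} refined the Chern-Weil form to a differential character on $X$. Becker \cite[Thm.~2.2]{B16} united the two. For finite dimensional $G$ with finitely many components, he proved that the Cheeger-Simons character has exactly one natural section along $\pi$ whose covariant derivative is $CS_\theta(\lambda)$. This relative character is the \emph{Cheeger-Chern-Simons character}. His proof rests on the universal connections of \cite{NR61} and on the vanishing of $H^{2k-1}(BG;\R)$. It does not apply to loop groups, gauge groups, diffeomorphism groups or the String group.

The finite dimensional theory has also been developed in terms of the classifying stack of connections. Freed and Hopkins \cite{FH13} computed the de Rham complex of this stack. Bunke, Nikolaus and V\"olkl \cite[Sect.~5.2]{BNV16} obtained Cheeger-Simons characters for general finite dimensional groups. The differential cohomology of the stack is studied in \cite{ADH21,G25}, and equivariant versions for compact groups in \cite{R17}. For regular infinite dimensional groups, Savelyev \cite{S21} constructed the universal Chern-Weil homomorphism at the level of forms and of real cohomology.

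Our first result removes both hypotheses on $G$ from Becker's theorem and turns it into a classification. Let $G$ be any Lie group modelled on a complete locally convex space. Theorems~\ref{thm:CS} and~\ref{thm:CCS} list all natural absolute and relative characters of degree at least two. In particular, every pair $(\lambda,u)$ has a Cheeger-Chern-Simons character, and this character is unique if and only if $H^{2k-1}(BG;\R)=0$. Universal connections are replaced by a simplicial model, in the spirit of \cite{D78,FSS12,S21}. We also need the theorem of Freed and Hopkins for infinite dimensional groups, and we give a direct proof.

Our second result strengthens uniqueness, and it is of interest already for compact groups. For a fixed group, naturality determines the Chern-Simons form only up to an exact form \cite[\S3]{CS74}. This is why the covariant derivative is prescribed in \cite{B16}. Theorem~\ref{thm:rigid} shows that the ambiguity disappears when the group varies: \emph{the Cheeger-Chern-Simons construction is the only choice of sections that is natural in the bundle and in the structure group.} We assume neither additivity nor continuity in $\lambda$, and we do not assume that the choice is given by a formula. Universal formulas in Lie words have been studied for quadratic $\lambda$ in \cite{ANXZ18}. Here the main work is to reduce to such formulas. For compact groups the outcome is that the characteristic class alone characterizes the construction. We prove rigidity for compact groups, for Fr\'echet Lie groups, and for all Lie groups. For a construction given only on finite dimensional groups, our result applies to its values on compact groups, and we make no claim about the others.

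Our third result concerns transgression. Becker lifts the transgression $H^{2k}(BG;\Z)\to H^{2k-1}(G;\Z)$ of a compact connected group to differential cohomology in two ways. One lift, $\hT$, uses Cheeger-Chern-Simons characters. The other, $\hT_{\mathrm{cal}}$, uses the caloron correspondence of \cite{MV10}. He shows that they agree when $b_{2k-2}(G)=0$ and leaves the general case open \cite[Sect.~3.6]{B16}. Theorem~\ref{thm:cal} proves $\hT=\hT_{\mathrm{cal}}$ for all groups and degrees. On products, $\hT$ is described in \cite{B16} through an unspecified form. Theorem~\ref{thm:prod} computes it:
\[
\hT(h_1*h_2)=\iota\big(\tfrac12\curv\hT(h_1)\wedge\curv\hT(h_2)\big).
\]

Here is the plan of the paper. Section~\ref{sec:CCS} contains the \emph{construction and classification}. Section~\ref{sec:rigid} proves \emph{rigidity}. Section~\ref{sec:transg} treats \emph{transgression}. Two appendices collect what we need about differential characters and smooth approximation.

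%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cheeger-Chern-Simons theory}\label{sec:CCS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Manifolds and Lie groups are modelled on complete locally convex spaces, with smooth maps and forms as in \cite{M84,GN26}. They need not be paracompact. Fix such a Lie group $G$, with Lie algebra $\g$ and Milnor's universal bundle $\pi_{EG}:EG\to BG$. Let $I^k(G)$ be the space of continuous, symmetric, $\Ad$-invariant $k$-linear forms on $\g$. Homology has integer coefficients.

An assignment defined on all principal $G$-bundles with connection is \emph{natural} if it commutes with pull-back along smooth connection preserving bundle maps. For a $\g$-valued $1$-form $A$ and a $G$-valued function $g$ we write
\[
F_A=dA+\tfrac12[A,A],\qquad A\cdot g=\Ad(g^{-1})A+g^{-1}dg.
\]

\subsection{Natural forms}
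Let $W^n(\g)$ be the space of rules $\eta$ that attach to every manifold $Y$ and every $A\in\Omega^1(Y;\g)$ a form $\eta(A)\in\Omega^n(Y)$, compatibly with pull-back. For $\dim\g<\infty$, the next two statements are due to Freed and Hopkins \cite{FH13}. The use of scaling below is familiar from the theory of natural operators \cite{KMS93}.

\begin{prop}[Weil algebra]\label{prop:Weil}
Every $\eta\in W^n(\g)$ has a unique expression
\[
\eta(A)=\sum_{p+2q=n}\eta_{p,q}\big(A^{\wedge p}\wedge(dA)^{\wedge q}\big)
\]
with continuous multilinear forms $\eta_{p,q}:\g^{p+q}\to\R$ that are alternating in the first $p$ and symmetric in the last $q$ variables.
\end{prop}

\begin{proof}
For $n=0$, pull back to a point. Let $n\ge1$. On the complete locally convex space $V=\Omega^1(\R^n;\g)$ put $\Psi(A)=\eta(A)_0(e_1,\dots,e_n)$. Any $n$ tangent vectors at a point of $Y$ are the images of $e_1,\dots,e_n$ under some smooth map $\R^n\to Y$, so $\Psi$ determines $\eta$. Applying $\eta$ to the tautological $1$-form on $V\times\R^n$ and restricting to the slices $\{A\}\times\R^n$ shows that $\Psi$ is smooth. Let $\Psi_r$ be its $r$-th derivative at $0$, a continuous symmetric multilinear form on $V$.

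Naturality gives $\Psi(L^*A)=\det(L)\Psi(A)$ for every linear $L:\R^n\to\R^n$. Take $L=\mathrm{diag}(t_1,\dots,t_n)$ and apply $\partial_{t_1}\cdots\partial_{t_n}$ at $t=0$. For $A=\sum A_i\,dx_i$, the chain rule yields
\begin{equation}\label{eq:part}
\Psi(A)=\sum_{\{I_1,\dots,I_r\}}\Psi_r(A_{I_1},\dots,A_{I_r}),\qquad
A_I=\sum_{i\in I}(\partial_{I\setminus i}A_i)(0)\,x^{I\setminus i}\,dx_i .
\end{equation}
The first sum runs over the partitions of $\{1,\dots,n\}$, and we use the notation $x^J=\prod_{j\in J}x_j$, $\partial_J=\prod_{j\in J}\partial_j$.

Pulling back all arguments of $\Psi_r$ by a permutation of the coordinates multiplies the value by the sign of the permutation. A transposition within one block fixes the forms $A_J$ of all other blocks. Hence a summand of $A_I$ contributes nothing if it is fixed by a transposition within $I$. For $|I|\ge3$ this disposes of every summand. For $I=\{i<j\}$ it allows us to subtract $\partial_jA_i(0)(x_i\,dx_j+x_j\,dx_i)$, which leaves $(dA)_0(e_i,e_j)\,x_i\,dx_j$. Now define
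\begin{multline*}
p!\,q!\;\eta_{p,q}(a_1,\dots,a_p,b_1,\dots,b_q)\\
=\Psi_{p+q}(a_1dx_1,\dots,a_pdx_p,\;b_1x_{p+1}dx_{p+2},\dots,b_qx_{n-1}dx_n).
\end{multline*}
By the sign rule, $\eta_{p,q}$ has the stated symmetries, and the surviving terms of \eqref{eq:part} add up to the asserted formula evaluated on $e_1,\dots,e_n$.

For uniqueness, evaluate the formula at $0$ on $A=\sum a_i\,dx_i+\sum b_j\,x_{p+2j-1}\,dx_{p+2j}$. The result is $p!\,q!\,\eta_{p,q}(a,b)$.
\end{proof}

Regard $tA$ as a form on $\R\times Y$ and put $(\kappa\eta)(A)=\int_0^1 i_{\partial_t}\eta(tA)\,dt$. The homotopy formula gives
\begin{equation}\label{eq:kappa}
d\kappa+\kappa d=\id\quad\text{on }W^n(\g),\ n\ge1.
\end{equation}
For $\lambda\in I^k(G)$, the \emph{Chern-Weil} and \emph{Chern-Simons forms} are the elements
\[
CW(\lambda)(A)=\lambda(F_A^k),\qquad
CS(\lambda)(A)=\big(\kappa\, CW(\lambda)\big)(A)=k\int_0^1\lambda(A\wedge F_{sA}^{k-1})\,ds
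\]
of $W^*(\g)$. Inserting a connection $\theta$ gives the usual forms $\pi^*CW_\theta(\lambda)$ and $CS_\theta(\lambda)$.

\begin{cor}\label{cor:forms}
Every natural $n$-form on the total space is $\eta(\theta)$ for a unique $\eta\in W^n(\g)$. A natural $n$-form on the base vanishes if $n$ is odd. If $n=2k$, it is $CW_\theta(\lambda)$ for a unique $\lambda\in I^k(G)$.
\end{cor}

\begin{proof}
Given $A\in\Omega^1(Y;\g)$, equip $Y\times G$ with the connection $\Ad(g^{-1})A+g^{-1}dg$. Let $\eta(A)$ be the pull-back of the natural form along the unit section. For $Y=P$ and $A=\theta$, the action $P\times G\to P$ is a connection preserving bundle map. Its composition with the unit section is $\id_P$. This proves the first claim.

If the form comes from the base, then $\eta(A\cdot g)=\eta(A)$. On $\R^n$ choose $g$ with $g(0)=e$ and $dg_0=-A_0$. Then $A\cdot g$ vanishes at $0$, and its differential there is $(F_A)_0$. So $\eta(A)_0$ is zero for odd $n$ and equals $\eta_{0,k}(F_A^k)_0$ for $n=2k$. Constant functions $g$ show that $\eta_{0,k}$ is invariant.
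\end{proof}

\subsection{A simplicial universal connection}
Let $SY\subset\Sing Y$ denote the simplicial set of smooth simplices of a manifold $Y$. The simplicial group $\Gamma=SG$ acts by gauge transformations on the simplicial vector space $\cA$ with $\cA_n=\Omega^1(\Delta^n;\g)$. It acts freely on $\Sing EG$. Put
\[
\cE=\Sing EG\times\cA,\qquad \pi:\cE\to\cB=\cE/\Gamma .
\]
Each $\eta\in W^n(\g)$ defines a real cochain $(w,A)\mapsto\int_{\Delta^n}\eta(A)$ on $\cE$, again denoted by $\eta$. By Stokes' theorem its coboundary is $d\eta$. The cochain $CW(\lambda)$ is gauge invariant and descends to a cocycle on $\cB$, which we denote by $\lambda$.

Let $(P,\theta)\to X$ be a bundle with connection. Smooth bundles over simplices are trivial by (S2) of Appendix~\ref{app:smooth}, so $SP/\Gamma=SX$. A \emph{classifying map} is an equivariant simplicial map $f:SP\to\cE$ whose second component is $\sigma\mapsto\sigma^*\theta$. We also write $f$ for the induced map $SX\to\cB$ and for the map of mapping cones. The pull-backs of the cochains $\eta$ and $\lambda$ are given by integration of $\eta(\theta)$ and $CW_\theta(\lambda)$.

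\begin{prop}\label{prop:univ}
The simplicial set $\cE$ is contractible, and $\cB\to\Sing BG$ is a weak equivalence. Every bundle with connection has a classifying map. Any two classifying maps are related by chain homotopies $D$ on $SP$ and $SX$ that commute with $\pi_*$ and on whose images all the cochains $\eta$ and $\lambda$ vanish.
\end{prop}

\begin{proof}
As a simplicial group, $\cA$ is a Kan complex. View an $n$-simplex $\tau$ of $\Delta[1]$ as an affine function $\Delta^n\to[0,1]$. Then $(A,\tau)\mapsto\tau A$ contracts $\cA$, so $\cE$ is contractible. The projection $\cE\to\Sing EG$ is a map of principal fibrations with contractible total spaces. On fibres it is $SG\to\Sing G$, a weak equivalence by Lemma~\ref{lem:smooth}. Hence so is the map of bases.

A free simplicial $\Gamma$-set is built from any invariant subcomplex by attaching cells $\Delta[n]\times\Gamma$, see \cite[Ch.~V.2]{GJ99}. Since $\Sing EG$ is a contractible Kan complex, an equivariant map $SP\to\Sing EG$ exists and is unique up to equivariant homotopy. Pair such a homotopy with the map $(\sigma,\tau)\mapsto\sigma^*\theta$, and let $D$ be the resulting prism operators. For an $(n-1)$-simplex $\sigma$, every simplex in $D\sigma$ carries a degeneracy of $\sigma^*\theta$. The $n$-form to be integrated is then pulled back from $\Delta^{n-1}$ and vanishes.
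\end{proof}

From now on we identify the (co)homology of $\cB$ with that of $BG$, and likewise for the mapping cones. We put $u(P)=f^*u$ for $u\in H^*(BG;\Z)$, and
\[
K^{2k}(G;\Z)=\{(\lambda,u)\in I^k(G)\times H^{2k}(BG;\Z)\mid[\lambda]=u_\R\}.
\]
A continuous bundle map $P\to EG$ induces a classifying map, so $u(P)$ has its usual meaning when $X$ is paracompact. Real classes are detected on the test bundles of Lemma~\ref{lem:test}. Therefore $K^{2k}(G;\Z)$ is the usual group when $\dim G<\infty$.

\begin{lem}\label{lem:flat}
Let $\cH(P)$ stand either for $H_j(X)$ or for $H_j(\pi)$. Every natural family of homomorphisms $v_\theta:\cH(P)\to\R/\Z$ is of the form $v\circ f_*$ for a unique homomorphism $v:\cH(EG)\to\R/\Z$.
\end{lem}

\begin{proof}
Two connections on $P$ are restrictions of one connection on $P\times\R$. Hence $v_P=v_\theta$ does not depend on $\theta$, and it is natural for all smooth bundle maps.

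By Lemma~\ref{lem:test}, every class in $\cH(EG)$ is $f_*b$ for a test bundle $Q$ and some $b\in\cH(Q)$. Test bundles admit connections, so we have to put $v(f_*b)=v_Q(b)$. If $f_*b=0$, a smooth bundle map kills $b$, and $v_Q(b)=0$. Taking disjoint unions shows that $v$ is well defined and additive. For arbitrary $P$, every class in $\cH(P)$ comes from a test bundle through a smooth bundle map. Thus $v_P=v\circ f_*$.
\end{proof}

\subsection{The Cheeger-Simons construction}
For $n\ge2$, let $\hK^n(G)$ be the group of natural assignments $h:(P,\theta)\mapsto h_\theta\in\widehat H^n(X;\Z)$. By Corollary~\ref{cor:forms}, $\curv(h_\theta)=CW_\theta(\lambda_h)$ for a unique $\lambda_h\in I^{n/2}(G)$. Here $I^{n/2}(G)=0$ for odd $n$.

\begin{thm}[Natural characters]\label{thm:CS}
Let $G$ be any Lie group and $n\ge2$. Consider the pairs $(\lambda,\chi)$ in which $\lambda\in I^{n/2}(G)$ and $\chi$ is a character of degree $n$ on $\cB$ with curvature $\lambda$. The rule $h_\theta=f^*\chi$ maps the group of these pairs isomorphically onto $\hK^n(G)$. Consequently, for $k\ge1$ we have $\hK^{2k+1}(G)\cong H^{2k}(BG;\R/\Z)$ and an exact sequence
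\begin{equation}\label{eq:sequ}
0\to\frac{H^{2k-1}(BG;\R)}{H^{2k-1}(BG;\Z)_\R}\to\hK^{2k}(G)\to K^{2k}(G;\Z)\to0 .
\end{equation}
The surjection sends $h$ to $(\lambda_h,c(h))$, where $c(h):=c(\chi)$.
\end{thm}

\begin{proof}
For two classifying maps and a cycle $z$, Proposition~\ref{prop:univ} gives
\[
\chi(f_{1*}z)-\chi(f_{0*}z)=\chi(\partial Dz)=\lambda(Dz)=0 .
\]
So $f^*\chi$ is well defined. It is natural, because composing a connection preserving bundle map with a classifying map gives a classifying map.

If all $f^*\chi$ vanish, then $\lambda=0$ by Corollary~\ref{cor:forms}, and then $\chi=0$ by Lemma~\ref{lem:flat}. Conversely, let $h\in\hK^n(G)$. The forms $CW_\theta(\lambda_h)$ have integral periods. By Lemma~\ref{lem:test}, so does the cocycle $\lambda_h$ on $\cB$. Hence it is the curvature of a character $\chi$. The difference $h_\theta-f^*\chi$ is flat and natural. By Lemma~\ref{lem:flat} it is the pull-back of a flat character on $\cB$, which we add to $\chi$. The last assertions follow from the algebraic facts in Appendix~\ref{app:char}.
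\end{proof}

\subsection{The Cheeger-Chern-Simons construction}
Let $\hK^n_\rel(G)$ be the group of natural assignments $r:(P,\theta)\mapsto r_\theta\in\widehat H^n(\pi;\Z)$. By Corollary~\ref{cor:forms}, we may regard $\cov(r)$ as an element of $W^{n-1}(\g)$.

\begin{thm}[Cheeger-Chern-Simons construction]\label{thm:CCS}
Let $G$ be any Lie group.
\begin{enumerate}
\item[(i)] For $n\ge2$, the map $(\vds,\cov)$ is an isomorphism
\[
\hK^n_\rel(G)\xrightarrow{\ \cong\ }\{(h,\eta)\in\hK^n(G)\times W^{n-1}(\g)\mid d\eta=CW(\lambda_h)\}.
\]
In particular, every $h\in\hK^{2k}(G)$ has exactly one natural section $\CCS(h)$ with covariant derivative $CS(\lambda_h)$.
\item[(ii)] For $k\ge1$ and $(\lambda,u)\in K^{2k}(G;\Z)$ there is $r\in\hK^{2k}_\rel(G)$ such that
\begin{equation}\label{eq:CCS}
(\curv,\cov)(r_\theta)=(CW_\theta(\lambda),CS_\theta(\lambda)),\qquad c(\vds\, r_\theta)=u(P)
\end{equation}
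for all bundles with connection. It is unique if and only if $H^{2k-1}(BG;\R)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with injectivity in (i). If $\vds\, r=0$ and $\cov(r)=0$, then $r$ is flat. By Lemma~\ref{lem:flat} it comes from a homomorphism $v:H_{n-1}(\pi_{EG})\to\R/\Z$, and $v$ vanishes on the image of $H_{n-1}(BG)$. Since $EG$ is contractible and $n\ge2$, this image is the whole group. Thus $r=0$.

For surjectivity, let $h$ correspond to $(\lambda,\chi)$ and let $d\eta=CW(\lambda)$. Let $(s,t)$ be an $(n-1)$-cycle of the mapping cone of $\cE\to\cB$, so that $\partial t=0$ and $\partial s=-\pi_*t$. If $n=2$, then $t$ has augmentation zero. So in all cases $t=\partial a$ for a chain $a$ in $\cE$. Put
\[
\chi'(s,t)=\chi(s+\pi_*a)-\eta(a)\in\R/\Z .
\]
Two choices of $a$ differ by a boundary $\partial b$, and $\chi(\partial\pi_*b)=\lambda(\pi_*b)=\eta(\partial b)$. Hence $\chi'$ is a well-defined homomorphism, and $\chi'(s,0)=\chi(s)$. On a boundary $(\partial y+\pi_*w,-\partial w)$ we may take $a=-w$, and the value is $\lambda(y)+\eta(w)$. Therefore $r_\theta=f^*\chi'$ is a relative character with $\vds\, r_\theta=h_\theta$ and $\cov(r_\theta)=\eta(\theta)$.

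The images of a relative cycle $(s,t)$ under two classifying maps differ by $\partial_\pi(Ds,-Dt)$. On this boundary $\chi'$ takes the value $\lambda(Ds)-\eta(Dt)=0$. So $r_\theta$ is independent of $f$, and hence natural.

We turn to (ii). By \eqref{eq:sequ} we may choose $h$ over $(\lambda,u)$, and then $\CCS(h)$ satisfies \eqref{eq:CCS}. By (i) and Lemma~\ref{lem:flat}, the differences of solutions correspond to those $v:H_{2k-1}(BG)\to\R/\Z$ for which every $v\circ f_*$ lifts to $\R$.

Suppose that $H^{2k-1}(BG;\R)=0$, so that $H_{2k-1}(BG)$ is a torsion group. By both parts of Lemma~\ref{lem:test}, each of its elements is the image of a torsion class of some test bundle. A homomorphism that lifts to $\R$ kills torsion, so $v=0$. If instead $H^{2k-1}(BG;\R)\ne0$, some homomorphism $H_{2k-1}(BG)\to\R$ takes the value $\frac12$. Its reduction modulo $\Z$ is a nonzero $v$.
\end{proof}

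\begin{rem}
Let $G$ be finite dimensional with finitely many components. Then $H^{2k-1}(BG;\R)=0$. The uniqueness argument uses only bundle maps out of test bundles, so it identifies $r_\theta$ with the character $\CCS_\theta(\lambda,u)$ of \cite{B16}.
\end{rem}

\begin{rem}[Examples]
Both alternatives in (ii) occur among the new groups. For $G=\Z^{2k-1}$, the pair $(0,0)$ has a circle of refinements. The same holds for $k=2$ and the simply connected based loop group $\Omega\,\mathrm{SU}(2)$, whose classifying space is weakly equivalent to $S^3$.

On the other hand, let $G=\mathrm{String}_n$, $n\ge9$, be the Fr\'echet Lie group of \cite{NSW13}. Then $BG$ is $7$-connected. The generator $\frac16p_2\in H^8(BG;\Z)$ matches a polynomial pulled back from $\mathrm{Spin}_n$. So it has a unique Cheeger-Chern-Simons character. For the String $2$-group, an absolute refinement of $\frac16p_2$ was constructed in \cite{FSS12}.
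\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dependence upon the structure group}\label{sec:rigid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Theorem~\ref{thm:CCS} and \eqref{eq:kappa}, the natural sections of $h\in\hK^{2k}(G)$ form a torsor for $dW^{2k-2}(\g)$. This space is nonzero as soon as $k\ge2$ and $\dim\g\ge2$. We now show that only one choice survives when $G$ varies.

Let $\rho:G'\to G$ be a smooth homomorphism. A $G'$-bundle with connection $(P',\theta)$ induces a connection $\rho_*\theta$ on $P'\times_{G'}G$ and a map $j:P'\to P'\times_{G'}G$ over the base. For natural absolute and relative characters of $G$ put
\[
(\rho^*h)_\theta=h_{\rho_*\theta},\qquad(\rho^*r)_\theta=(\id,j)^*r_{\rho_*\theta}.
\]
On $\lambda_h$ and on the coefficients of $\cov(r)$, the map $\rho^*$ acts by composition with $d\rho$. Since $\cE\to\cB$ is functorial in $G$, we have $c(\rho^*h)=(B\rho)^*c(h)$. Theorem~\ref{thm:CCS}(i) gives
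\begin{equation}\label{eq:funct}
\rho^*\CCS(h)=\CCS(\rho^*h).
\end{equation}

\subsection{Operations}
Let $\cC$ be the category of compact Lie groups, of Fr\'echet Lie groups, or of all Lie groups. Until Section~\ref{subsec:rigid}, fix $k\ge2$ and $p,q\ge0$ with $p+2q=2k-2$, and put $m=p+q\ge1$.

\begin{defn}
An \emph{operation} in $r\ge1$ arguments assigns to $G\in\cC$ and $h_1,\dots,h_r\in\hK^{2k}(G)$ a continuous $m$-linear form $\beta(h_1,\dots,h_r)$ on $\g$. The form must be alternating in its first $p$ variables, and the assignment must commute with $\rho^*$ for all homomorphisms $\rho$ in $\cC$. The operation is \emph{multiadditive} if it is additive in each $h_i$.
\end{defn}

Our aim is to show that all operations in one argument vanish. The first step removes the need for an additivity assumption.

\begin{lem}\label{lem:add}
If all multiadditive operations vanish, so does every operation in one argument.
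\end{lem}

\begin{proof}
Let $\beta$ be such an operation. Pull-back from the trivial group shows that $\beta(0)=0$. The differences
\[
\beta_r(h_1,\dots,h_r)=\sum_{J\subset\{1,\dots,r\}}(-1)^{r-|J|}\,\beta\Big(\sum_{i\in J}h_i\Big)
\]
are operations, with $\beta_1=\beta$. They vanish if one argument is zero. Moreover, $\beta_r$ is multiadditive if $\beta_{r+1}=0$. By descending induction it suffices to show that $\beta_r=0$ for $r>m$.

On $G^r$, evaluate $\beta_r(\pr_1^*h_1,\dots,\pr_r^*h_r)$ on $m$ vectors, each lying in one summand of $\g^r$. For some $i$ they are all tangent to $\ker\pr_i$. On this subgroup $\pr_i^*h_i$ vanishes, because $\hK^{2k}(\{e\})=0$. So the value is zero, and by multilinearity the whole form is zero. Now restrict to the diagonal.
\end{proof}

The degree $2k-2$ enters through the following count.

\begin{lem}\label{lem:count}
Let $\lambda$ be a symmetric $k$-linear form on a Lie algebra and let $J\subset\{1,\dots,m\}$. Let $w_1,\dots,w_k$ be Lie monomials that together contain each $x_j$ with $j\in J$ exactly once, and no other variable. Then the antisymmetrization of $\lambda(w_1(x),\dots,w_k(x))$ in the variables $x_j$ with $j\in J$, $j\le p$, is zero.
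\end{lem}

\begin{proof}
Give $x_j$ weight $1$ if $j\le p$ and weight $2$ otherwise. The $k$ monomials have total weight at most $2k-2$, so two of them have weight $1$. These two are single variables $x_a$, $x_b$ with $a,b\le p$. The expression is symmetric in $x_a$ and $x_b$.
\end{proof}

\subsection{Compact groups}
For compact $G$, Cartan's theorem \cite[Ch.~8]{D78} states that $I^k(G)\cong H^{2k}(BG;\R)$ and that $BG$ has no real cohomology in odd degrees. By \eqref{eq:sequ}, the map $c:\hK^{2k}(G)\to H^{2k}(BG;\Z)$ is an isomorphism.

\begin{prop}\label{prop:compact}
On the category of compact Lie groups, every multiadditive operation vanishes.
\end{prop}

\begin{proof}
Such an operation $\beta$ extends to a $\Q$-multilinear one on $H^{2k}(BG;\Q)$. We claim that this space is spanned by the classes $\ch_k(V)$ of unitary representations. By Cartan's theorem, it suffices that the polynomials $\tr_V(x^k)$ span $I^k(G)\otimes\mathbb C$. Near $0$, every invariant polynomial equals $\varphi\circ\exp$ for a smooth class function $\varphi$. By the Peter-Weyl theorem, $\varphi$ is a $C^\infty$-limit of linear combinations of characters. Taking $k$-th Taylor coefficients proves the claim, since $I^k(G)$ is finite dimensional.

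It remains to show that $\beta(\ch_kV_1,\dots,\ch_kV_r)=0$. First let $G=\mathrm U(n)^r$ with $n\ge m$, and let $V_i$ be the standard representation of the $i$-th factor. Inner automorphisms act trivially on $H^*(BG;\Q)$, so the form is $\Ad$-invariant. By the fundamental theorems for invariants of matrices \cite{P76}, it is a unique linear combination of products of traces $\tr_{V_i}(x_{j_1}\cdots x_{j_l})$, $l\ge1$, in which every variable occurs once. Restriction from $\mathrm U(n+1)^r$ to $\mathrm U(n)^r$ shows that the coefficients do not depend on $n$. Trivial summands change neither $\ch_k$ nor these traces. Hence the same formula holds for all compact $G$ and all $V_1,\dots,V_r$.

Replace $V_1$ by $V_1^{\oplus\ell}$ and compare the terms linear in $\ell$. Only products with exactly one trace over $V_1$ remain:
\begin{equation}\label{eq:trace}
\beta(\ch_kV_1,\dots,\ch_kV_r)(x)=\sum_\nu\tr_{V_1}(z_\nu(x))\,g_\nu(x).
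\end{equation}
Here $z_\nu$ is a product of distinct variables, and $g_\nu$ depends only on the other variables and on $V_2,\dots,V_r$. Both sides are additive in $V_1$, so \eqref{eq:trace} also holds for virtual representations $V_1$.

By the Poincar\'e-Birkhoff-Witt theorem, $z_\nu$ is a linear combination of symmetrized products of Lie monomials $w_1,\dots,w_l$ that together contain each of its variables once. The trace of such a product is $\tau_{V_1,l}(w_1,\dots,w_l)$, where $\tau_{V,l}$ is the polarization of $\tr_V(x^l)$. Now replace $V_1$ by its Adams transform $\psi^\ell V_1$, whose character is $g\mapsto\tr_{V_1}(g^\ell)$. This multiplies $\tau_{V_1,l}$ by $\ell^l$ and the left side of \eqref{eq:trace} by $\ell^k$. So we may discard all terms with $l\ne k$.

By Lemma~\ref{lem:count}, antisymmetrization in $x_1,\dots,x_p$ kills each remaining term. The left side of \eqref{eq:trace} is alternating in these variables, hence zero.
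\end{proof}

\subsection{Arbitrary groups}
Representations are no longer available, and we use path groups instead. For a contractible Lie group, \eqref{eq:sequ} identifies $\hK^{2k}$ with the vector space $I^k$. On such a group a multiadditive operation is $\Q$-multilinear.

Fix $G$. Let $\cG$ be the group of smooth paths $\gamma:[0,1]\to G$ with $\gamma(0)=e$, and let $\cG_\infty$ be the group of sequences in $\cG$ that converge to the unit. These are groups of based maps on $[0,1]$ and on $\N\cup\{\infty\}$, and they are Lie groups with the usual pointwise charts \cite{GN26}. The Lie algebra $L(\cG)$ consists of the smooth paths in $\g$ starting at $0$, and $L(\cG_\infty)$ consists of the null sequences in $L(\cG)$. Both groups are contracted by $\gamma\mapsto\gamma(s\,\cdot)$. Both are Fr\'echet if $G$ is.

Call a sequence $\mu_n\in I^k(\cG)$ \emph{equicontinuous} if $|\mu_n(\xi_1,\dots,\xi_k)|\le\prod_j\|\xi_j\|$ for one continuous seminorm $\|\cdot\|$ and all $n$.

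\begin{lem}[Automatic boundedness]\label{lem:bound}
Let $\beta$ be a multiadditive operation on all Lie groups or on Fr\'echet Lie groups. Let $(\mu_{1,n}),\dots,(\mu_{r,n})$ be equicontinuous sequences and let $y\in L(\cG)^m$. Then the sequence $b_n=\beta(\mu_{1,n},\dots,\mu_{r,n})(y)$ is bounded.
\end{lem}

\begin{proof}
Otherwise we may pass to a subsequence with $|b_n|\ge2^{nr}n^m$. The series $M_i=\sum_n2^{-n}\pr_n^*\mu_{i,n}$ define elements of $I^k(\cG_\infty)$. The inclusion $j_n:\cG\to\cG_\infty$ of the $n$-th factor satisfies $j_n^*M_i=2^{-n}\mu_{i,n}$. Therefore
\[
\big|\beta(M_1,\dots,M_r)\big(dj_n(y_1/n),\dots,dj_n(y_m/n)\big)\big|=2^{-nr}n^{-m}|b_n|\ge1 .
\]
The arguments tend to $0$ in $L(\cG_\infty)$. This contradicts the continuity of the single form $\beta(M_1,\dots,M_r)$.
\end{proof}

\begin{prop}\label{prop:all}
On the category of all Lie groups, and on that of Fr\'echet Lie groups, every multiadditive operation vanishes.
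\end{prop}

\begin{proof}
Let $h_1,\dots,h_r\in\hK^{2k}(G)$, with polynomials $\lambda_1,\dots,\lambda_r$. Let $x\in\g^m$, and define $y\in L(\cG)^m$ by $y_j(t)=tx_j$.

\emph{Step 1: Taylor expansion.} For $t\in[0,1]^r$ put
\[
\varphi(t_1,\dots,t_r)=\beta(\ev_{t_1}^*\lambda_1,\dots,\ev_{t_r}^*\lambda_r)(y).
\]
Apply naturality to $(\ev_{t_1},\dots,\ev_{t_r}):\cG\to G^r$. It shows that $\varphi(t)$ is the value of the fixed form $\beta(\pr_1^*h_1,\dots,\pr_r^*h_r)$ on the $m$ vectors $(t_1x_j,\dots,t_rx_j)$. So $\varphi$ is a homogeneous polynomial of degree $m$, and $\varphi(1,\dots,1)=\beta(h_1,\dots,h_r)(x)$.

For $0\le a\le m$ and $n\ge m$, define elements of $I^k(\cG)$ by
\[
\lambda_i^{[a]}=\frac1{a!}\frac{d^a}{dt^a}\Big|_{t=0}\ev_t^*\lambda_i,\qquad
\lambda_{i,n}^{[a]}=\frac{n^a}{a!}\sum_{l=0}^a(-1)^{a-l}\binom al\ev_{l/n}^*\lambda_i .
\]
Choose a continuous seminorm on $\g$ that bounds the $\lambda_i$, and use the associated $C^{m+1}$-seminorm on $L(\cG)$. The mean value theorem shows that the sequences $\lambda_{i,n}^{[a]}$ and $n(\lambda_{i,n}^{[a]}-\lambda_i^{[a]})$ are equicontinuous. Changing one argument at a time and applying Lemma~\ref{lem:bound}, we obtain
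\[
\beta(\lambda_{1,n}^{[a_1]},\dots,\lambda_{r,n}^{[a_r]})(y)=\beta(\lambda_1^{[a_1]},\dots,\lambda_r^{[a_r]})(y)+O(1/n).
\]
By $\Q$-multilinearity the left side is a difference quotient of $\varphi$. It converges to the coefficient of $t_1^{a_1}\cdots t_r^{a_r}$. Summing the coefficients gives
\begin{equation}\label{eq:Taylor}
\beta(h_1,\dots,h_r)(x)=\sum_{a_1+\dots+a_r=m}\beta(\lambda_1^{[a_1]},\dots,\lambda_r^{[a_r]})(y).
\end{equation}

\emph{Step 2: Passage to a free nilpotent group.} Let $\mathfrak n=\g\otimes t\R[t]/(t^{m+1})$. Let $N$ be $\mathfrak n$ with the Baker-Campbell-Hausdorff product. This contractible Lie group is regular, since the equation $\gamma^{-1}\dot\gamma=\xi$ is solved degree by degree by integration. A continuous Lie algebra homomorphism integrates whenever the source group is connected and simply connected and the target is regular \cite[Thm.~8.1]{M84}. So the Taylor polynomial map $L(\cG)\to\mathfrak n$ integrates to a homomorphism $\cG\to N$. Each $\lambda_i^{[a]}$ is pulled back from $N$, namely from the invariant form that takes the coefficient of $t^a$ in $\lambda_i(\xi_1,\dots,\xi_k)$.

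Let $\mathfrak f$ be the free $m$-step nilpotent Lie algebra on $e_1,\dots,e_m$, and let $N_0$ be its Baker-Campbell-Hausdorff group. The assignment $e_j\mapsto tx_j$ defines a homomorphism $N_0\to N$. It pulls the form just described back to $\sum_{|d|=a}\lambda_i^d(x)$, where $d$ runs through the multidegrees in $e_1,\dots,e_m$. On Lie monomials,
\[
\lambda_i^d(x)(w_1,\dots,w_k)=\lambda_i(w_1(x),\dots,w_k(x))
\]
if the multidegrees of the $w_j$ add up to $d$, and the value is zero otherwise. Each $\lambda_i^d(x)$ lies in $I^k(N_0)$, being a multihomogeneous component of an invariant form. Naturality for $\cG\to N\leftarrow N_0$ turns \eqref{eq:Taylor} into
\[
\beta(h_1,\dots,h_r)(x)=\sum_{|d_1|+\dots+|d_r|=m}\beta\big(\lambda_1^{d_1}(x),\dots,\lambda_r^{d_r}(x)\big)(e_1,\dots,e_m).
\]

\emph{Step 3: Antisymmetrization.} Replace each $x_j$ by $s_jx_j$ with $s_j\in\Q$, and compare the coefficients of $s_1\cdots s_m$. We may then keep only the terms with $d_1+\dots+d_r=(1,\dots,1)$. In such a term let $J$ be the support of $d_1$. The variables $x_j$, $j\in J$, occur only in the first argument of $\beta$. By Lemma~\ref{lem:count}, the antisymmetrization of the form $\lambda_1^{d_1}(x)$ in those with $j\le p$ is zero. Since $\beta$ is additive in that argument, antisymmetrization in $x_1,\dots,x_p$ kills the term. The left side is alternating in these variables, so it vanishes.
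\end{proof}

\subsection{Rigidity}\label{subsec:rigid}
We can now drop the condition on the covariant derivative.

\begin{thm}[Rigidity]\label{thm:rigid}
Let $\cC$ be the category of compact Lie groups, of Fr\'echet Lie groups, or of all Lie groups, and let $k\ge1$. There is exactly one family of maps of sets
\[
R:\hK^{2k}(G)\to\hK^{2k}_\rel(G),\qquad G\in\cC,
\]
that satisfies $\vds\circ R=\id$ and commutes with $\rho^*$ for all homomorphisms $\rho$ in $\cC$. It is $R=\CCS$.
\end{thm}

\begin{proof}
Existence is \eqref{eq:funct}. For any such family, $\zeta(h)=\cov R(h)-CS(\lambda_h)$ is closed. By \eqref{eq:kappa}, $\zeta(h)=d\kappa\zeta(h)$. If $k=1$, then $\kappa\zeta(h)$ is a constant, and $\zeta(h)=0$. If $k\ge2$, then by Proposition~\ref{prop:Weil} each coefficient $h\mapsto(\kappa\zeta(h))_{p,q}$ is an operation in one argument. It vanishes by Lemma~\ref{lem:add} and Propositions~\ref{prop:compact} and~\ref{prop:all}. In either case $\cov R(h)=CS(\lambda_h)$, and Theorem~\ref{thm:CCS}(i) gives $R(h)=\CCS(h)$.
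\end{proof}

For compact groups this yields a characterization that mentions no differential form and no Cheeger-Simons character.

\begin{cor}
Fix $k\ge1$. Suppose that $R(u)\in\hK^{2k}_\rel(G)$ is given for every compact Lie group $G$ and every $u\in H^{2k}(BG;\Z)$, subject to
\[
c(\vds\, R(u)_\theta)=u(P),\qquad\rho^*R(u)=R((B\rho)^*u).
\]
Then $R(u)$ is the Cheeger-Chern-Simons character of $u$ and its matching polynomial.
\end{cor}

\begin{proof}
Put $h=\vds\, R(u)$. The classes $[\lambda_h]$ and $u_\R$ agree on all test bundles, so $(\lambda_h,u)\in K^{2k}(G;\Z)$. The character $\CCS(h)$ satisfies \eqref{eq:CCS}. Uniqueness in Theorem~\ref{thm:CCS}(ii) gives $c(h)=u$. Now Theorem~\ref{thm:rigid} applies.
\end{proof}

\begin{cor}[Uniqueness of the Chern-Simons form]
Fix $k\ge1$. Suppose that a primitive $\eta(\lambda)\in W^{2k-1}(\g)$ of $CW(\lambda)$ is given for every Lie group $G$ and every $\lambda\in I^k(G)$, compatibly with homomorphisms. Then $\eta(\lambda)=CS(\lambda)$.
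\end{cor}

\begin{proof}
By Theorem~\ref{thm:CCS}(i), the pairs $(h,\eta(\lambda_h))$ define a family $R$ as in Theorem~\ref{thm:rigid}. So the claim holds for all polynomials on contractible groups. The general case follows because $\ev_1:\cG\to G$ is surjective on Lie algebras.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transgression}\label{sec:transg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now compare the two transgressions of \cite{B16} and evaluate them on products. Let $G$ be any Lie group, $\theta_G$ its left Maurer-Cartan form, and $h\in\hK^{2k}(G)$.

\subsection{The two transgressions}
Consider the bundle $(G,\theta_G)$ over a point, and write $e:G\to G$ for the constant map to the unit. For $z\in Z_{2k-2}(G)$ put
\[
\hT(h)(z)=-\CCS(h)_{\theta_G}(0,z-e_*z).
\]
This is a character $\hT(h)\in\widehat H^{2k-1}(G;\Z)$ with curvature $\omega_h=CS(\lambda_h)(\theta_G)$. For $k\ge2$ it is characterized by $\CCS(h)_{\theta_G}(s,z)=-\hT(h)(z)$, as in \cite[Sect.~3.4]{B16}. For $k=1$ it is normalized to vanish at the unit.

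Let $S^1=\R/\Z$. The caloron transform of the path fibration \cite[Sect.~3]{MV10} is the bundle
\[
\tilde P=(G\times G\times\R)/\!\sim\ \longrightarrow\ G\times S^1,\qquad(x,g,t)\sim(x,xg,t+1),
\]
with projection $[x,g,t]\mapsto(x,t)$. Fix a smooth function $\alpha$ with $\alpha=0$ for $t\le0$ and $\alpha=1$ for $t\ge1$. The standard connection and Higgs field of \cite{MV10} give the connection
\[
\tilde\theta=g^{-1}dg-\alpha(t)\Ad(g^{-1})(dx\,x^{-1}),\qquad0\le t\le1 .
\]
These formulas make sense for every $G$. Put $\hT_{\mathrm{cal}}(h)=\fint_{S^1}h_{\tilde\theta}$.

\begin{thm}[Equality of transgressions]\label{thm:cal}
For every Lie group $G$, every $k\ge1$ and every $h\in\hK^{2k}(G)$, we have $\hT(h)=\hT_{\mathrm{cal}}(h)$.
\end{thm}

\begin{proof}
Define $\sigma:G\times[0,1]\to\tilde P$ by $\sigma_t(x)=[x,x,t]$. Then $A:=\sigma^*\tilde\theta=\phi\,\theta_G$ with $\phi=1-\alpha$, and
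\begin{equation}\label{eq:FsA}
F_{sA}=s\,d\phi\wedge\theta_G+\tfrac12(s^2\phi^2-s\phi)[\theta_G,\theta_G].
\end{equation}
Every term of $CS(\lambda_h)(A)$ that contains $dt$ has $\theta_G$ in two slots of the symmetric form $\lambda_h$, and so it vanishes. Let $z\in Z_{2k-2}(G)$ and $a=\sigma_*(z\times[0,1])$. It follows that $\int_aCS_{\tilde\theta}(\lambda_h)=0$. Evaluating $\CCS(h)_{\tilde\theta}$ on
\[
\partial_\pi(0,a)=(z\times S^1,\ \sigma_{0*}z-\sigma_{1*}z)
\]
therefore gives
\[
0=h_{\tilde\theta}(z\times S^1)+\CCS(h)_{\tilde\theta}(0,\sigma_{0*}z-\sigma_{1*}z).
\]
Over $G\times\{0\}$, the map $[x,g,0]\mapsto g$ is a connection preserving bundle map to $(G,\theta_G)$. It sends $\sigma_0(x)$ to $x$ and $\sigma_1(x)=[x,e,0]$ to $e$. By naturality the last summand is $-\hT(h)(z)$.
\end{proof}

In \cite{B16} both maps are extended by zero on the topologically trivial characters of $BG$. So they also agree as maps on $\widehat H^{2k}(BG;\Z)$.

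\subsection{Products}
The transgression in ordinary cohomology kills products. Its differential lift does so only up to a term of order two.

\begin{thm}[Product formula]\label{thm:prod}
For $h_i\in\hK^{2k_i}(G)$ with $k_i\ge1$, $i=1,2$, we have
\[
\hT(h_1*h_2)=\iota\big(\tfrac12\,\omega_{h_1}\wedge\omega_{h_2}\big).
\]
In particular, $\hT(h_1*h_2)$ is flat of order at most two, and $\hT$ vanishes on triple products.
\end{thm}

\begin{proof}
Write $T_i=\hT(h_i)$, $\omega_i=\omega_{h_i}$ and $H_i=(h_i)_{\tilde\theta}$. We suppress pull-backs to $G\times S^1$. Put
\[
b_i(s)=\frac{\int_0^s(v-v^2)^{k_i-1}dv}{\int_0^1(v-v^2)^{k_i-1}dv},\qquad g_i=b_i\circ\alpha,\qquad f_i=t-g_i\quad(0\le t\le1).
\]
Each $f_i$ is a smooth function on $S^1$ that vanishes at $0$. Invariance and the Jacobi identity give $\lambda_{h_i}([\theta_G,\theta_G]^{k_i})=0$. So \eqref{eq:FsA} yields $\curv(H_i)=\omega_i\wedge dg_i$. Let $\hat t\in\widehat H^1(S^1;\Z)$ be the tautological character. We claim that
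\[
H_i=T_i*\hat t+\iota(f_i\,\omega_i).
\]
The two sides have the same curvature, and both vanish on $G\times\{0\}$. They agree on the cycles $z\times S^1$ by Theorem~\ref{thm:cal} and \eqref{eq:rules}. These two kinds of cycles generate $H_{2k_i-1}(G\times S^1)$, which proves the claim.

Now multiply, using graded commutativity and \eqref{eq:rules}:
\[
H_1*H_2=\iota\Big(\omega_1\wedge\omega_2\wedge\big(-\tfrac12dt-f_2\,dt+f_1\,dg_2\big)\Big).
\]
The integral over $S^1$ of the last factor is
\[
-\tfrac12-\tfrac12+\int_0^1d(tg_2)-\int_0^1g_1\,dg_2=-\int_0^1b_1\,db_2 .
\]
Since $b_i(1-s)=1-b_i(s)$, the substitution $s\mapsto1-s$ gives $\int_0^1b_1\,db_2=1-\int_0^1b_1\,db_2$. So this integral is $\frac12$. By Theorem~\ref{thm:cal}, $\hT(h_1*h_2)=\iota(-\frac12\omega_1\wedge\omega_2)$. The sign is irrelevant because $\omega_1\wedge\omega_2$ has integral periods. Finally, $\omega_{h_1*h_2}=0$, which gives the statement on triple products.
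\end{proof}

\begin{rem}
Let $G=\mathrm U(n)$ and let $\hat c_1,\dots,\hat c_n$ be the differential Chern classes. The forms $\omega_{\hat c_i}$ represent exterior generators of $H^*(G;\Z)$. Hence $\hT(\hat c_i*\hat c_j)$ has order exactly two for $i\ne j$, although its curvature and its characteristic class vanish.
\end{rem}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential characters}\label{app:char}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow \cite{CS83,BB14}, with the grading of \cite{BB14} and with values in $\R/\Z$.

Let $C$ be a chain complex of free abelian groups and $\omega$ a real $n$-cocycle. A \emph{character with curvature $\omega$} is a homomorphism $\chi:Z_{n-1}(C)\to\R/\Z$ with $\chi\circ\partial=\omega$ modulo $\Z$. Since $\R/\Z$ is divisible, one exists exactly when $\omega$ has integral periods. Its \emph{characteristic class} is $c(\chi)=[\omega-\delta\tilde\chi]\in H^n(C;\Z)$, where $\tilde\chi$ is a real cochain lifting $\chi$. Every integral class with real image $[\omega]$ arises in this way. The flat characters are the homomorphisms $H_{n-1}(C)\to\R/\Z$. Such a character has $c=0$ exactly when it lifts to $\R$.

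The group $\widehat H^n(X;\Z)$ consists of the characters on smooth singular chains whose curvature is a differential form. For $\pi:P\to X$, the group $\widehat H^n(\pi;\Z)$ is defined in the same way from the mapping cone, with boundary $\partial_\pi(s,t)=(\partial s+\pi_*t,-\partial t)$. The condition on a relative character $r$ reads
\[
r(\partial_\pi(s,t))=\int_s\curv(r)+\int_t\cov(r)\mod\Z .
\]
The two forms are determined by $r$, and $d\cov(r)=\pi^*\curv(r)$. One calls $r$ a \emph{section} along $\pi$ of the character $\vds\, r=r(\,\cdot\,,0)$.

Integration of a form $\mu$ defines the character $\iota(\mu)$. Fibre integration on $X\times S^1$ is given by $(\fint_{S^1}h)(z)=h(z\times S^1)$. Characters carry an associative and graded commutative product, which satisfies
\begin{equation}\label{eq:rules}
\iota(\mu)*h=\iota(\mu\wedge\curv h),\qquad\fint_{S^1}h*\hat t=h,\qquad\hat t*\hat t=\iota(\tfrac12dt).
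\end{equation}
In the middle formula $h$ is pulled back from $X$. For the last one, note that $\hat t_1*\hat t_2$ on the torus has curvature $dt_1\wedge dt_2$ and vanishes on both axes. The diagonal and the axes bound a triangle of area $\frac12$.

The formula for the product in \cite{CS83} involves forms only through their pull-backs to simplices. It therefore defines a natural product on all our manifolds. By Lemma~\ref{lem:test}, a character is determined by its curvature and its pull-backs to finite dimensional manifolds. So the rules above persist in infinite dimensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth approximation}\label{app:smooth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A smooth simplex is a smooth map on the manifold with corners $\Delta^n$. Let $M$ be a finite dimensional, second countable manifold with corners. We use two published results.
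\begin{enumerate}
\item[(S1)] Every continuous section of a smooth fibre bundle over $M$, with a locally convex manifold as fibre, is homotopic through sections to a smooth one \cite{W09}.
\item[(S2)] For every locally convex Lie group $G$, each continuous principal $G$-bundle over $M$ is isomorphic to a smooth one. Smooth bundles over $M$ that are continuously isomorphic are smoothly isomorphic \cite{MW09}.
\end{enumerate}
The following lemma is standard.

\begin{lem}\label{lem:smooth}
For every manifold $Y$, the inclusion $SY\to\Sing Y$ is a homology isomorphism. If $Y$ is a Lie group, it is a weak equivalence.
\end{lem}

\begin{proof}
Both homology theories have Mayer-Vietoris sequences, commute with directed unions of open sets, and agree on convex open subsets of the model space. Hence they agree successively on finite unions of convex open sets, on all open subsets of the model space, on finite unions of chart domains, and on $Y$. For a group, the inclusion is a homomorphism of simplicial groups. Their components are simple spaces, so Whitehead's theorem applies.
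\end{proof}

A \emph{test bundle} is a smooth principal $G$-bundle whose base is a finite dimensional, second countable manifold with the homotopy type of a finite complex. The components of the base may have different dimensions.

\begin{lem}\label{lem:test}
Let $\pi:P\to X$ be a topological principal $G$-bundle, and let $\cH(P)$ be either $H_j(X)$ or $H_j(\pi)$.
\begin{enumerate}
\item[(i)] Every class in $\cH(P)$ is $\Phi_*b$ for a test bundle $Q$, a class $b\in\cH(Q)$ and a continuous bundle map $\Phi:Q\to P$. If $P$ is smooth, $\Phi$ can be chosen smooth.
\item[(ii)] If $\Phi_*b=0$ for such data, then $b$ is killed by a smooth bundle map from $Q$ to another test bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Pull $P$ back to a CW approximation $C\to X$. This does not change $\cH$. Singular chains have compact support, so $\cH(P)$ is the colimit of the groups $\cH(P|_K)$ over the finite subcomplexes $K\subset C$. Each $K$ is homotopy equivalent to an open subset of a Euclidean space. By (S2) and the covering homotopy theorem, $P|_K$ is then equivariantly homotopy equivalent to a test bundle. Moreover, every bundle map from a test bundle to $P$ factors through some $P|_K$ up to equivariant homotopy. This proves both parts with continuous maps.

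Bundle maps from $Q$ to a smooth bundle $P'$ are the sections of $(Q\times P')/G\to Q/G$. By (S1) they can be made smooth by a homotopy.
\end{proof}

\end{document}
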